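\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,hmargin=2.70cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ourclass}{\mathrm{Sym}^{(d,d)}_{\mathrm R}(\cH)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ran}{Ran}
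\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{On the spectral characterization of entire operators with
arbitrary finite deficiency indices%
\thanks{Mathematics Subject Classification: 46E22, 47A25, 47B25, 30D15.
Keywords: symmetric operators, entire operators, model spaces, spectral analysis.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary conditions and sufficient conditions, in terms of the
spectra of selfadjoint extensions, for a regular symmetric operator with
deficiency indices $(d,d)$ to be entire. Such conditions were known for $d=1$.
For every $d$ we obtain an exact spectral characterization of the operators that
are $n$-entire for some $n$, and a criterion for being entire whose necessary
and sufficient forms differ by a logarithmic factor. An example with $d=2$ shows
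that a logarithm is needed there, and that two spectra no longer decide whether
an operator is entire.
\end{abstract}

\section{Introduction}

A symmetric operator $A$ is entire, in the sense of M.~G.~Krein, when a single
subspace, the gauge, complements $\ran(A-zI)$ for all complex $z$; see
\cite{gorbachuk}. Silva and Toloza \cite{st1} proved that, for deficiency
indices $(1,1)$, the existence of such a gauge can be read off the spectra of
two selfadjoint extensions. This work deals with arbitrary finite deficiency
indices $(d,d)$.

For real $x$, let $A_{[x]}$ be the selfadjoint extension having $x$ as an
eigenvalue of multiplicity $d$. Let $h_x$ be the principal value canonical
product over its spectrum, and put
\[
\kappa(x):=\bigl|h_0(x)\,h_x^{(d)}(x)\bigr|,
\]
extended by continuity to the zeros of $h_0$. Our main result reads as follows
(see Theorem~\ref{thm:main}).

\medskip
\noindent{\em Let $A$ be a regular, closed, densely defined symmetric operator
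with deficiency indices $(d,d)$. Let $B$ be any selfadjoint extension of $A$, and
let $m(t)$ be the multiplicity of its eigenvalue $t$.
\begin{itemize}
\item If $A$ is entire, then the canonical products converge and
$\displaystyle\sum_{t\in\Sp(B)}\kappa(t)^{-1/m(t)}<\infty$.
\item If the canonical products converge and
$\displaystyle\sum_{t\in\Sp(B)}\Bigl(\frac{\log^p(e+|t|)}{\kappa(t)}\Bigr)^{1/d}<\infty$
for some $p>3$, then $A$ is entire. For $d=1$ one may take $p=0$.
\end{itemize}}
\medskip

For $d=1$ this is the theorem of \cite{st1}, without its condition on the
densities of the positive and negative eigenvalues. That the latter can be
dropped is close to results of Bakan \cite{bakan} on the Krein class, so the real
novelty is the case $d\ge2$. In that case we also prove the following.
\begin{enumerate}[(a)]
\item $A$ is $n$-entire for some $n$ if and only if the products converge and
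$1/\kappa$ is polynomially bounded on $\Sp(B)$ (Corollary~\ref{cor:finite-order}).
\item There is a second criterion whose necessary and sufficient forms differ,
for every operator, only by the factor $\log^p$ (Theorem~\ref{thm:dual}).
\item The exponent $1/d$ above is optimal. For $d=2$, so is the exponent $1$ at
simple eigenvalues, and the sufficient condition in (b) fails for $p<1$
(Section~\ref{sec:sharp}).
\end{enumerate}
One would most like an exact two-spectra criterion for every $d$. We show that
none exists for $d=2$, and that the order of magnitude of $\kappa$ on $\Sp(B)$
does not decide the question either (Theorem~\ref{thm:example}). We do not know
whether the logarithm is needed in the series above.

The criterion of \cite{st1} rests on a theorem of Woracek \cite{woracek} about
zero-free functions associated to a de Branges space. It was extended to
nondensely defined operators in \cite{st2} and, with the help of \cite{woracek2},
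to $n$-entire operators in \cite{st3}; see the survey \cite{st4}. Baranov and
Yakubovich \cite{by} solved the related problem of removing a spectrum by a rank
one perturbation. All these results concern $d=1$. For $d>1$ there are functional
models in spaces of vector valued entire functions \cite{ad,ds,ms}, but we know
of no earlier spectral criterion. The difficulty is that, for $d=1$, there is
essentially one candidate for the gauge and it only remains to compute its norm.
For $d>1$ one has to solve the nonlinear equation $\det G=1$ inside a given space
of matrix functions. We show that, up to a logarithm, it is enough to solve a
convex inequality on the real line.

Section~2 reviews the operators under study and their representation. The
determinant equation is solved in Section~3. The criteria are proved in
Section~4 and carried over to generalized gauges in Section~5. Section~6 contains
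the examples.

\section{Review on entire operators and their representation}

Let $1\le d<\infty$. We write $\ourclass$ for the class of closed, densely
defined symmetric operators $A$ in $\cH$ with deficiency indices $(d,d)$ that are
regular, meaning that $A-zI$ is bounded below for every $z\in\C$. Inner products
are antilinear in the first argument. The letters $c,C$ denote positive
constants, $f^\#(z):=\overline{f(\bar z)}$, and
\[
\ell(z):=\log(e+|z|).
\]

The following facts are standard \cite{bs,gorbachuk}. The space
$\cN_z:=\Ker(A^*-zI)$ has dimension $d$ and depends continuously on $z\in\C$, and
$\ran(A-zI)=\cN_{\bar z}^\perp$. Every selfadjoint extension has discrete
spectrum. For two such extensions, the numbers of eigenvalues in a bounded
interval differ by at most $d$. For $x\in\R$, the restriction $A_{[x]}$ of $A^*$
to $\dom(A)\dotplus\cN_x$ is the only selfadjoint extension having $x$ as an
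eigenvalue of multiplicity $d$.

\begin{definition}
$A\in\ourclass$ is \emph{entire} if there are $\mu_1,\dots,\mu_d\in\cH$ such that
$\cH=\ran(A-zI)\dotplus\Span\{\mu_1,\dots,\mu_d\}$ for all $z\in\C$. These vectors
are then said to span an \emph{entire gauge}.
\end{definition}

Fix a selfadjoint extension $B$ and an orthonormal basis $\{e_k\}$ with
$Be_k=t_ke_k$, and write $\varphi_k:=\inner{e_k}{\varphi}$. Choose an isomorphism
$\Gamma(i):\C^d\to\cN_i$ and let $\Gamma(z):=(B-iI)(B-zI)^{-1}\Gamma(i)$, which
maps $\C^d$ onto $\cN_z$ for $z\notin\Sp(B)$. There are $v_k\in\C^d$ such that
\begin{equation}\label{eq:data}
\Gamma(z)u=\sum_k\frac{v_k^*u}{t_k-z}\,e_k,\qquad
\dom(A)=\Bigl\{\varphi\in\dom(B):\sum_kv_k\varphi_k=0\Bigr\}.
\end{equation}
These \emph{data} $(t_k,v_k)$ have three properties. First,
$\sum|v_k|^2/(1+t_k^2)<\infty$. Second, the $v_k$ attached to one eigenvalue are
linearly independent, because $A$ has no eigenvectors. Third,
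$\sum|v_k^*u|^2=\infty$ for $u\ne0$, because $\dom(A)$ is dense. Conversely, data
with these properties and $|t_k|\to\infty$ define an operator in $\ourclass$
through \eqref{eq:data}.

To $\varphi\in\cH$ we associate the meromorphic function
\[
\widehat\varphi(z):=\Gamma(\bar z)^*\varphi=\sum_k\frac{v_k\varphi_k}{t_k-z}.
\]
It determines $\varphi$, and $\hH$ denotes the space of all these functions. Their
components are linear combinations of Herglotz functions, so they are of bounded
type in both half-planes $\C^\pm$. With the Weyl function
$M(z):=\sum_kv_kv_k^*\bigl(\frac1{t_k-z}-\frac{t_k}{1+t_k^2}\bigr)$ one has
\begin{equation}\label{eq:kernel}
\Gamma(\bar z)^*\Gamma(\bar w)=\frac{M(z)-M(w)^*}{z-\bar w},\qquad
\frac{\widehat\varphi(z)-\widehat\varphi(w)}{z-w}
=\sum_k\frac{v_k\varphi_k}{(t_k-w)(t_k-z)}.
\end{equation}

Let $h$ be a real entire function whose zeros, with multiplicities, are the
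$t_k$. For a set $J$ of $d$ indices, let $v_J$ be the matrix with columns $v_k$,
$k\in J$, let $e_J:=\bigwedge_{k\in J}e_k$, and let
$h_J(z):=h(z)/\prod_{k\in J}(t_k-z)$. With $u_1,\dots,u_d$ the standard basis of
$\C^d$, define
\begin{equation}\label{eq:xi}
\xi(z):=h(z)\,\Gamma(z)u_1\wedge\dots\wedge\Gamma(z)u_d
=\sum_J\overline{\det v_J}\;h_J(z)\,e_J .
\end{equation}
For $d=1$ this is the function $\xi$ of \cite{st1}.

\begin{lemma}\label{lem:xi}
The function $\xi$ is entire and $\xi(z)$ spans $\bigwedge^d\cN_z$ for every $z$.
The vectors $\mu_1,\dots,\mu_d$ span an entire gauge if and only if the entire
function
\begin{equation}\label{eq:gauge}
\inner{\xi(\bar z)}{\mu_1\wedge\dots\wedge\mu_d}
=h(z)\det[\widehat\mu_1(z),\dots,\widehat\mu_d(z)]
\end{equation}
has no zeros.
\end{lemma}
\begin{proof}
The meromorphic function $\xi$ has entire coordinates, hence no poles. Given an
eigenvalue $t$, complete the vectors $v_k$ with $t_k=t$ to a basis
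$\{v_k\}_{k\in J}$ of $\C^d$. The $J$-th coordinate of $\xi(t)$ is then nonzero.
Thus $\xi$ never vanishes, and $\xi(z)\in\bigwedge^d\cN_z$ for all $z$ by
continuity. Finally, the $\mu_j$ span a complement of $\cN_{\bar z}^\perp$ exactly
when their inner products with a basis of $\cN_{\bar z}$ form an invertible matrix.
\end{proof}

Consider the condition
\begin{enumerate}[(C)]
\item $\displaystyle\sum_{t_k\ne0}t_k^{-2}<\infty$, and the limit
$\displaystyle\lim_{r\to\infty}\sum_{0<|t_k|\le r}t_k^{-1}$ exists.
\end{enumerate}
It expresses the locally uniform convergence of the canonical product
\[
h_B(z):=z^{m(0)}\lim_{r\to\infty}\prod_{0<|t_k|\le r}\Bigl(1-\frac z{t_k}\Bigr),
\qquad m(t):=\dim\Ker(B-tI).
\]
Whenever (C) holds we take $h=h_B$.

\begin{lemma}\label{lem:indep}
If {\rm(C)} holds for one selfadjoint extension, then it holds for all of them,
and $\xi$ is independent of the extension up to a constant factor.
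\end{lemma}
\begin{proof}
Let $B'$ be another extension. The difference $\theta$ of the eigenvalue counting
functions of $B$ and $B'$ is bounded. Integration by parts gives (C) for $B'$ and,
in each half-plane,
\[
\log\frac{h_B(z)}{h_{B'}(z)}=\mathrm{const}
-\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\theta(s)\,ds .
\]
So $h_B/h_{B'}$ has bounded argument in $\C^\pm$. By Lemma~\ref{lem:xi},
$\xi_B=j\,\xi_{B'}$ with $j$ entire and zero-free. For $z$ and $w$ in the same
half-plane,
\[
\inner{\xi_B(w)}{\xi_B(z)}
=\overline{h_B(w)}\,h_B(z)\det\frac{M(z)-M(w)^*}{z-\bar w}.
\]
The determinant has bounded argument as a function of $z$, since $M(z)-M(w)^*$
has definite imaginary part. Dividing by the same formula for $B'$, we see that
$\im\log j$ is bounded on $\C$. Hence $j$ is constant.
\end{proof}

From now on, under (C), we put
\begin{equation}\label{eq:kappa}
\kappa(x):=\|\xi(x)\|^2=\sum_J|\det v_J|^2h_J(x)^2=h(x)^2\det M'(x),\qquad x\in\R.
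\end{equation}
This function is positive and continuous. The next lemma shows that it is the
function of the Introduction, up to an irrelevant constant factor. We abbreviate
$h_{A_{[x]}}$ to $h_x$.

\begin{lemma}\label{lem:spectral}
Assume {\rm(C)} and fix $y\in\R$. Then $x\notin\Sp(A_{[y]})$ if and only if
$y\notin\Sp(A_{[x]})$, and for such $x$,
\[
\kappa(x)=c_y\,\bigl|h_y(x)\,h_x^{(d)}(x)/h_x(y)\bigr|
\]
with $c_y>0$ independent of $x$. In particular
$\kappa(x)=c_0|h_0(x)h_x^{(d)}(x)|$ whenever $h_0(x)\ne0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:indep} we may compute with $B=A_{[x]}$. Then $\xi(x)$ has a
single nonzero coordinate, so
$\inner{\xi(\bar z)}{\xi(x)}=b(x)h_x(z)/(z-x)^d$ with $b(x)\ne0$. Taking $z=x$ gives
$\kappa(x)=b(x)h_x^{(d)}(x)/d!$. The symmetry of the inner product gives
$|b(x)h_x(y)|=|b(y)h_y(x)|$. Finally, $h_x(0)=1$ unless $h_x(0)=0$.
\end{proof}

For a nonnegative trace class operator $T$ in $\cH$, let $T_x$ be its compression
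to $\cN_x$ and define
\begin{equation}\label{eq:q}
q_T(x):=\kappa(x)\det T_x=\inner{\xi(x)}{(\textstyle\bigwedge^dT)\,\xi(x)}
=h(x)^2\det\bigl(\Gamma(x)^*T\,\Gamma(x)\bigr).
\end{equation}
This function is continuous in $x\in\R$ and monotone in $T$.

\section{Some known and new results on Cartwright functions and model spaces}

We recall two classical theorems \cite[Lectures 16 and 17]{levin}. By Krein's
theorem, an entire function is of bounded type in both half-planes if and only if
it belongs to the Cartwright class. By Cartwright's theorem, such a function has
$O(r)$ zeros in $|z|\le r$, and it equals a constant times $e^{-i\alpha z}$,
$\alpha\in\R$, times the principal value product over its zeros.

Suppose that $E$ is a Cartwright function whose zeros $\bar\zeta_j$ lie in $\C^-$,
and that $E^\#/E$ is bounded in $\C^+$. Then $\alpha\ge0$ and, for
$z=x+iy\in\C^+$,
\begin{equation}\label{eq:HB}
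\partial_y\log|E(z)|=\alpha+\sum_j\frac{y+\im\zeta_j}{|z-\bar\zeta_j|^2}
\ge\frac{1-|E^\#(z)/E(z)|^2}{4y}.
\end{equation}
The inequality holds because
$|E^\#/E|^2=e^{-4\alpha y}\prod_j\bigl(1-4y\im\zeta_j/|z-\bar\zeta_j|^2\bigr)$.

We also use the following facts on matrix functions in $\C^+$ \cite{rr}. If
$P\ge0$ is integrable on $\R$ and $\log\det P\in L^1(dx/(1+x^2))$, then $P=OO^*$
with $O\in H^2$ outer, that is, with $\det O$ outer (Wiener--Masani). A square
$H^2$ matrix whose determinant is not identically zero is the product of an inner
and an outer matrix. A function of the Smirnov class with boundary values in
$L^s$ lies in $H^s$.

Our first step is a factorization of Fej\'er--Riesz type in a model space; for
scalar functions the argument goes back to Dyakonov \cite{dyakonov}.

\begin{proposition}\label{prop:factor}
Assume {\rm(C)}. Let $p\ge0$ and let $T\ge0$ be a trace class operator with
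$q_T\ge\ell^{\,p}$ on $\R$. Then there are $d\times d$ matrix functions $F$ and
$\Theta$, meromorphic in $\C$, such that:
\begin{enumerate}[(i)]
\item $\Theta$ is inner in $\C^+$, and the columns of $F$ and $F\Theta$ lie in $\hH$;
\item $h$ and $D:=h\det F$ are Cartwright functions, $|D|\ge c\,\ell^{\,p/2}$ in
$\C^+\cup\R$, and $\det\Theta=\omega D^\#/D$ with a unimodular constant $\omega$.
\end{enumerate}
Moreover, if $d=1$, then $1/h\in\hH$.
\end{proposition}
\begin{proof}
Let $N:=M+iI$. In $\C^+$ both $N$ and $N^{-1}$ belong to the Smirnov class, so
$\det N$ is outer. The function $\Theta_B:=N^{-1}(M-iI)$ is inner, and
\[
\frac{i}{2\pi}\,\frac{I-\Theta_B(z)\Theta_B(w)^*}{z-\bar w}
=\frac1\pi\,N(z)^{-1}\frac{M(z)-M(w)^*}{z-\bar w}\bigl(N(w)^{-1}\bigr)^*.
\]
Comparing reproducing kernels by means of \eqref{eq:kernel}, we find that
$\varphi\mapsto\pi^{-1/2}N^{-1}\widehat\varphi$ is unitary from $\cH$ onto the model
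space $K:=H^2\ominus\Theta_BH^2$ (this is Clark's representation \cite{clark}).
A column $f\in H^2$ lies in $K$ exactly when the row $f^*\Theta_B$, defined on
$\R$, lies in $H^2$.

Write $T=\sum_j\inner{\psi_j}{\cdot}\psi_j$ with $\sum\|\psi_j\|^2<\infty$, and set
$f_j:=N^{-1}\widehat\psi_j$ and $P:=\sum f_jf_j^*$ on $\R$. Then
$P\Theta_B\in H^1$, and $h^2|\det N|^2\det P=q_T>0$ almost everywhere. Hence
$\log\det P=\log|\det(P\Theta_B)|$ is Poisson integrable, and $P=OO^*$ with $O$
outer. The function $O^*\Theta_B=O^{-1}(P\Theta_B)$ is in the Smirnov class and in
$L^2$, so it is in $H^2$. Factor it as
\[
O^*\Theta_B=\Theta\,O_1,\qquad \Theta\text{ inner},\quad O_1\text{ outer}.
\]
Since $(O\Theta)^*\Theta_B=O_1$, the columns of both $O$ and $O\Theta$ lie in $K$.
Thus (i) holds with $F:=NO$, and $\Theta=F^{-1}(F\Theta)$ is meromorphic in $\C$.

The function $\det F$ is outer in $\C^+$. On $\R$ we have
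$(F\Theta)^*=O_1(N\Theta_B)^*=O_1N$, so $(\det F\Theta)^\#$ is outer as well, with
the same boundary modulus. The two functions therefore differ by a unimodular
constant, which gives $\det\Theta=\omega D^\#/D$.

On $\R$ we have $|D|^2=q_T\ge1$. Hence $u:=\log^+(1/|h|)\le\log^+|\det F|$ is
Poisson integrable. The product defining $h$ shows that $u(x+iy)\le u(x)$. By
Nevanlinna's formula for the half-disc of radius $R$, for fixed $z\in\C^+$ and
large $R$, the value $u(z)$ exceeds the Poisson integral of $u|_\R$ by at most
\[
\frac CR\int_0^\pi u(Re^{i\vartheta})\sin\vartheta\,d\vartheta
\le\frac C{R^2}\int_{-R}^Ru(x)\,dx .
\]
This tends to $0$ as $R\to\infty$. So $1/h$, and with it $1/D$, belongs to the
Smirnov class in $\C^+$. By Krein's theorem $h$ and $D$ are Cartwright functions.
The Smirnov function $\log^{p/2}(z+ie)/D(z)$ is bounded on $\R$, hence in $\C^+$.
This completes (ii).

If $d=1$, then $O/D\in H^2$ and $(O/D)^*\Theta_B=\omega O_1/D\in H^2$. Therefore
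$O/D\in K$ and $1/h=F/D\in\hH$.
\end{proof}

The next estimate uses the damping factor $e^{-U}$ in the spirit of Jones
\cite{jones}. Area measure is denoted by $da$.

\begin{lemma}\label{lem:damping}
Let $U\ge0$ be harmonic in $\C^+$ with $U_y:=\partial_yU\ge0$, and let $\sigma>1$.
Then
\[
\sup_{t\in\R}\int_{\C^+}\frac{U_y(z)\,e^{-U(z)}}{|z-t|\,\ell(z)^\sigma}\,da(z)<\infty .
\]
\end{lemma}
\begin{proof}
Let $V\ge0$ be harmonic in $\C^+$. By the Herglotz representation, $V(t+ir)/r$ is
nonincreasing in $r$ and
\[
V(z)\ge\frac y{2r}V(t+ir)\quad(|z-t|\le r),\qquad
\int_{t-r}^{t+r}V(x+iy)\,dx\le4\pi rV(t+ir)\quad(0<y\le r).
\]
Apply the first inequality to $U$ and the second to $U_y$. The integral $I(t,r)$ of
$U_ye^{-U}/|z-t|$ over $\{z\in\C^+:r/2\le|z-t|\le r\}$ then satisfies
\[
I(t,r)\le8\pi U_y(t+ir)\int_0^re^{-yU(t+ir)/(2r)}\,dy
\le C\,\frac{rU_y(t+ir)}{1+U(t+ir)}\le C .
\]
Integrating against $dr/r$ over $(0,2\rho)$, we get
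\begin{equation}\label{eq:disc}
\int_{\C^+\cap\{|z-t|\le\rho\}}\frac{U_ye^{-U}}{|z-t|}\,da
\le C\log\bigl(1+U(t+2i\rho)\bigr).
\end{equation}
Take $\rho=(1+|t|)/2$. By Harnack's inequality the right side is at most
$C\ell(t)$, while $\ell(z)\ge c\,\ell(t)$ on this half-disc. So its contribution is
bounded. Outside it, $1+|z|\le3|z-t|$. By \eqref{eq:disc} with $t=0$ and $\rho=1$,
the remaining contribution is at most $C+C\sum_{k\ge1}k^{-\sigma}I(0,2^k)<\infty$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $Z$ be uniformly distributed in the set of complex $d\times d$ matrices of
norm at most $1/2$. If $\|X\|\le1$, then $\mathbb P(|\det(X-Z)|<s)\le Cs^2$ for all
$s>0$, with $C$ depending only on $d$. Consequently
$\mathbb E|\det(X-Z)|^{-1}\le C$.
\end{lemma}
\begin{proof}
The density of $X-Z$ is at most a constant times that of a matrix $Y$ with
independent standard complex Gaussian entries. By Gram--Schmidt,
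$|\det Y|^2=g_1\cdots g_d$ with independent $g_k$ of law $\mathrm{Gamma}(k)$. Since
$g_1$ has density at most $1$, we get
$\mathbb P(|\det Y|<s)\le s^2\prod_{k\ge2}\mathbb E g_k^{-1}$, and the product is
finite.
\end{proof}

We now solve the determinant equation. We shift $\Theta$ by a generic constant, as
in Frostman's theorem, and then remove all zeros of the determinant by changing
one column, as in single-input pole assignment.

\begin{proposition}\label{prop:det}
Assume {\rm(C)}, and let $T\ge0$ be a trace class operator with $q_T\ge\ell^{\,p}$
on $\R$. If $p>3$, or if $d=1$ and $p\ge0$, then there is a matrix $G$ with columns
in $\hH$ such that $h\det G\equiv1$.
\end{proposition}
\begin{proof}
For $d=1$ this is contained in Proposition~\ref{prop:factor}. Let $d\ge2$, take
$F,\Theta,D$ from that proposition, and write
\[
F=\sum_k\frac{v_ka_k^*}{t_k-z},\qquad F\Theta=\sum_k\frac{v_kb_k^*}{t_k-z},\qquad
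\lambda_k:=|a_k|^2+|b_k|^2,
\]
so that $\sum\lambda_k<\infty$. Choose $\sigma>1$ and $0<\eta<1$ with
$(1-\eta)p\ge2\sigma+1$. Then
\begin{equation}\label{eq:exponents}
|D|^{\eta-2}\ell^{\,\sigma}\le C|D|^{-\eta}\ell^{-\sigma-1}\quad\text{in }\C^+.
\end{equation}
For $\|Z\|\le1/2$ put
\[
\delta:=\det(\Theta-Z),\qquad \Delta:=D\delta=h\det(F\Theta-FZ).
\]
The function $\Delta$ is of Cartwright class. Since
$\Theta(\bar z)^{-1}=\Theta(z)^*$, we have $|\Delta^\#|=|D|\,|\det(I-Z^*\Theta)|$,
whence
\begin{equation}\label{eq:comparable}
2^{-d}|D|\le|\Delta^\#|\le2^d|D|\quad\text{in }\C^+\cup\R .
\end{equation}
Thus the zeros $\zeta_j=x_j+iy_j$ of $\Delta$ lie in $\C^+$, where they are the
zeros of $\delta$. We number them by increasing modulus, so that
$j\le C(1+|\zeta_j|)$. Also, \eqref{eq:HB} applies to both $E=D$ and $E=\Delta^\#$.

\emph{Step 1: choice of $Z$.} In $\C^+$ define
\[
\Phi(z):=\frac1{y\,|D(z)|^\eta\,\ell(z)^\sigma}
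\Bigl(\frac1{|z|}+\sum_k\frac{\lambda_k}{|z-t_k|}\Bigr),\qquad
\Omega:=\{z\in\C^+:|\det\Theta(z)|<3/4\}.
\]
By \eqref{eq:HB}, $1/y\le10\,\partial_y\log|D|$ on $\Omega$.
Lemma~\ref{lem:damping}, applied to $U=\eta\log(|D|/\inf_{\C^+}|D|)$, gives
$\int_\Omega\Phi\,da<\infty$. The smallest singular value of the contraction
$\Theta(\zeta_j)$ is at most $1/2$, so $\zeta_j\in\Omega$. Near a simple zero
$\zeta$ of $\delta$, the set $\{|\delta|<s\}$ has area asymptotic to
$\pi s^2/|\delta'(\zeta)|^2$ as $s\to0$. Near a multiple zero, its area divided by
$s^2$ tends to infinity. Hence, with the convention $1/0=\infty$,
\[
\sum_j\frac{\Phi(\zeta_j)}{|\delta'(\zeta_j)|^2}
\le\liminf_{n\to\infty}\frac{n^2}\pi\int_{\Omega\cap\{|\delta|<1/n\}}\Phi\,da .
\]
By Fatou's lemma and Lemma~\ref{lem:ball}, the expectation over $Z$ of the right
side is at most $C\int_\Omega\Phi\,da$. Furthermore,
$\mathbb E|\Delta(z)|^{-1}\le C\ell(z)^{-p/2}$, by Lemma~\ref{lem:ball} in $\C^+$
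and by \eqref{eq:comparable} in $\C^-$. Using Fatou's lemma again, we can fix $Z$
so that all $\zeta_j$ are simple and
\begin{equation}\label{eq:goodZ}
\sum_j\frac{\Phi(\zeta_j)}{|\delta'(\zeta_j)|^2}<\infty,\qquad
\liminf_{r\to\infty}\frac1{r^2}\int_{|z|\le r}\frac{da}{|\Delta|}=0 .
\end{equation}

\emph{Step 2: choice of a column.} Let $u_j$ be a unit vector in the kernel of
$\Theta(\zeta_j)-Z$, and let $w$ be uniformly distributed on the unit sphere of
$\C^d$. The variable $|w^*u_j|^2$ has density at most $d-1$ on $[0,1]$. By the
Borel--Cantelli lemma, almost surely all $w^*u_j$ are nonzero and $|w^*u_j|\ge1/j$
for large $j$. Moreover,
\[
\mathbb E\bigl[\,|w^*u_j|^{-2};\ |w^*u_j|\ge1/j\,\bigr]\le2(d-1)\log j
\le C\ell(\zeta_j).
\]
So we can fix $w$ such that
\begin{equation}\label{eq:goodw}
\sum_j\frac{\Phi(\zeta_j)}{|\delta'(\zeta_j)|^2\,\ell(\zeta_j)\,|w^*u_j|^2}<\infty .
\end{equation}

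\emph{Step 3: the main estimate.} We first claim that
\begin{equation}\label{eq:discrete}
\sup_{t\in\R}\sum_j\frac{y_j}{|\zeta_j-t|\,|D(\zeta_j)|^\eta\,\ell(\zeta_j)^\sigma}<\infty .
\end{equation}
Let $U:=\frac\eta3\log(|\Delta^\#|/\inf_{\C^+}|\Delta^\#|)$. On the disc
$|z-\zeta_j|<y_j/2$, Harnack's inequality gives $U(z)\le3U(\zeta_j)$. Hence
$e^{-U(z)}\ge c|D(\zeta_j)|^{-\eta}$ there, by \eqref{eq:comparable}. On the same
disc, the $j$-th term of the series \eqref{eq:HB} for $U_y$ is at least $c/y_j$,
while $|z-t|\le\frac32|\zeta_j-t|$ and $\ell(z)\le C\ell(\zeta_j)$. Integrating the
$j$-th term over the $j$-th disc and summing over $j$, we deduce
\eqref{eq:discrete} from Lemma~\ref{lem:damping}.

Now put
\[
\beta_j:=\frac1{\Delta'(\zeta_j)\,w^*u_j}
=\frac1{D(\zeta_j)\,\delta'(\zeta_j)\,w^*u_j},\qquad
\Sigma(t):=\sum_j\frac{|\beta_j|}{|\zeta_j-t|}.
\]
The Cauchy--Schwarz inequality, \eqref{eq:discrete} and \eqref{eq:exponents} yield,
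uniformly in $t\in\R$,
\[
\Sigma(t)^2\le C\sum_j
\frac1{y_j\,|\zeta_j-t|\,|D(\zeta_j)|^\eta\,\ell(\zeta_j)^{\sigma+1}\,
|\delta'(\zeta_j)|^2\,|w^*u_j|^2}.
\]
By \eqref{eq:goodw} and the definition of $\Phi$,
\begin{equation}\label{eq:Sigma}
\Sigma(0)^2+\sum_k\lambda_k\Sigma(t_k)^2<\infty .
\end{equation}

\emph{Step 4: partial fractions.} Since $\Sigma(0)<\infty$, the series
$\gamma(z):=\sum_j\beta_ju_j/(z-\zeta_j)$ defines a meromorphic function, and
$g:=1/\Delta-w^*\gamma$ is entire. By dominated convergence,
\[
\frac1{r^2}\int_{|z|\le r}|\gamma|\,da\le C\sum_j\frac{|\beta_j|}{r+|\zeta_j|}\to0
\qquad(r\to\infty).
\]
Together with \eqref{eq:goodZ}, this shows that the mean of $|g|$ over $|z|\le r$
tends to $0$ along a sequence $r\to\infty$. The mean value property forces
$g\equiv0$, that is, $w^*\gamma=1/\Delta$.

\emph{Step 5: conclusion.} The matrix $F_Z:=F(\Theta-Z)$ equals
$\sum_kv_k(b_k^*-a_k^*Z)/(t_k-z)$, and $F_Z(\zeta_j)u_j=0$. Apply the second formula
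in \eqref{eq:kernel} to each function $F_Zu_j$ and sum over $j$. This gives
\[
F_Z\gamma=\widehat\varphi,\qquad \varphi_k:=(b_k^*-a_k^*Z)\gamma(t_k).
\]
Here $|\varphi_k|^2\le2\lambda_k\Sigma(t_k)^2$, so \eqref{eq:Sigma} shows that
$\varphi\in\cH$. It also justifies the exchange of the two sums. The columns of
\[
G:=F_Z(I-ww^*+\gamma w^*)=F_Z(I-ww^*)+\widehat\varphi\,w^*
\]
therefore lie in $\hH$, and $h\det G=\Delta\cdot w^*\gamma=1$.
\end{proof}

\section{Spectral characterization of entire operators}

\begin{proposition}\label{prop:criterion}
Let $A\in\ourclass$.
\begin{enumerate}[(i)]
\item If $A$ is entire, then {\rm(C)} holds, $h$ is a Cartwright function, and
$q_T\equiv1$ for some $T\ge0$ of rank $d$.
\item If {\rm(C)} holds and $q_T\ge c\,\ell^{\,p}$ on $\R$ for some trace class
$T\ge0$ and some $p>3$, then $A$ is entire. For $d=1$ one may take $p=0$.
\end{enumerate}
\end{proposition}
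\begin{proof}
Let $\mu_1,\dots,\mu_d$ span an entire gauge, and let
$F:=[\widehat\mu_1,\dots,\widehat\mu_d]$. By Lemma~\ref{lem:xi}, $1/\det F$ is entire
and its zeros are the $t_k$. It is of bounded type in both half-planes. The
theorems of Krein and Cartwright now give (C) and, after rescaling $\mu_1$,
\begin{equation}\label{eq:exp}
h\det F=e^{i\alpha z},\qquad\alpha\in\R .
\end{equation}
For $T:=\sum_j\inner{\mu_j}{\cdot}\mu_j$ we get $q_T=|h\det F|^2=1$ on $\R$. Part
(ii) follows from Proposition~\ref{prop:det}, applied to a multiple of $T$, and
Lemma~\ref{lem:xi}.
\end{proof}

The unknown operator $T$ can be eliminated by duality. Call a finite family
$\{W_x\}_{x\in X}$, $X\subset\R$, \emph{admissible} if $W_x\ge0$,
$\ran(W_x)\subset\cN_x$ and $\sum_xW_x\le I$. For instance, any finitely many jumps
of a generalized spectral function of $A$ form such a family. With determinants
taken in $\cN_x$, let
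\[
\mathfrak s_p(A):=\sup\ \sum_{x\in X}
\Bigl(\frac{\ell(x)^p\det W_x}{\kappa(x)}\Bigr)^{1/d},
\]
the supremum being over all admissible families.

\begin{theorem}\label{thm:dual}
Let $A\in\ourclass$. If $A$ is entire, then {\rm(C)} holds and
$\mathfrak s_0(A)<\infty$. If {\rm(C)} holds and $\mathfrak s_p(A)<\infty$ for some
$p>3$, then $A$ is entire.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:criterion} it suffices to show that, for every $p\ge0$,
\begin{equation}\label{eq:duality}
\mathfrak s_p(A)<\infty\iff q_T\ge\ell^{\,p}\text{ on }\R
\text{ for some trace class }T\ge0 .
\end{equation}
We use that $\inf\{\tr(WY):Y\ge0,\ \det Y\ge b\}=d\,(b\det W)^{1/d}$ for $W\ge0$ and
$b>0$. If $T$ exists, then $\tr T\ge\sum_x\tr(W_xT_x)$ for admissible families, so
$d\,\mathfrak s_p(A)\le\tr T$.

Conversely, let $\mathfrak s:=\mathfrak s_p(A)<\infty$ and fix a finite set $X$.
The set of tuples $(T_x)_{x\in X}$ with $T\ge0$ and $\tr T\le d\mathfrak s$ is
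compact and convex. The set of tuples $(Y_x)_{x\in X}$ with $Y_x\ge0$ and
$\det Y_x\ge\ell(x)^p/\kappa(x)$ is closed and convex. If these sets were disjoint,
they would be strictly separated by a functional $\sum_x\tr(W_x\,\cdot\,)$, where
necessarily $W_x\ge0$. We would get
\[
d\,\mathfrak s\,\Bigl\|\sum_xW_x\Bigr\|
<d\sum_x\Bigl(\frac{\ell(x)^p\det W_x}{\kappa(x)}\Bigr)^{1/d},
\]
contrary to the definition of $\mathfrak s$. So some $T\ge0$ with
$\tr T\le d\mathfrak s$ satisfies $q_T\ge\ell^{\,p}$ on $X$. Each of these
constraints is weak-$*$ closed in the trace class, and weak-$*$ compactness gives
one $T$ for all $x$.
\end{proof}

To work with a single spectrum, we must propagate lower bounds from the
eigenvalues to the gaps between them. The following lemma is an analogue of the
Erd\H os--Tur\'an inequality for consecutive Lagrange polynomials \cite{et}.

\begin{lemma}\label{lem:gaps}
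Assume {\rm(C)} and let $p\ge0$. There is $c>0$ such that every $x\in\R$ admits an
$a\in\Sp(B)$ with
\[
\frac{h_J(x)}{h_J(a)}\ge c\,\Bigl(\frac{\ell(x)}{\ell(a)}\Bigr)^{p/2}
\quad\text{for all $J$ such that }h_J(a)\ne0 .
\]
\end{lemma}
\begin{proof}
Note that $h_J(a)\ne0$ means that $J$ contains every $k$ with $t_k=a$. If
$x\in\Sp(B)$, take $a=x$. If $x<a:=\min\Sp(B)$, then
\[
\frac{h_J(x)}{h_J(a)}=\prod_{k\notin J}\frac{t_k-x}{t_k-a}\ge1+c\,(a-x),
\]
because one of $d+1$ fixed indices lies outside $J$. This suffices, and the case
$x>\max\Sp(B)$ is symmetric.

Now let $x=(1-s)a+sb$, where $a<b$ are consecutive eigenvalues and $0<s<1$. Suppose
$h_J(a)\ne0$ and $h_K(b)\ne0$. The function $g(z):=h(z)/\prod_{k\in J\cup K}(t_k-z)$
has no zeros in $[a,b]$, and
\[
(\log|g|)''(x)=-\sum_{k\notin J\cup K}(x-t_k)^{-2}.
\]
One of $2d+1$ fixed indices lies outside $J\cup K$, so this is at most $-c/x^2$ for
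large $|x|$. On the other hand, $(\log\ell)''=o(x^{-2})$. Thus $|g|\ell^{-p/2}$ is
log-concave on $[a,b]$, except in finitely many gaps that do not depend on $J$ and
$K$. In those gaps $|g|$ is log-concave and $\ell$ is bounded. Next,
\[
\frac{h_J(x)}{h_J(a)}=\frac{g(x)}{g(a)}\prod_{k\in K\setminus J}\frac{t_k-x}{t_k-a}
\ge\frac{g(x)}{g(a)}(1-s)^d,
\qquad\text{and likewise}\qquad
\frac{h_K(x)}{h_K(b)}\ge\frac{g(x)}{g(b)}\,s^d .
\]
Since $(1-s)^{1-s}s^s\ge1/2$, it follows that
\[
\Bigl(\frac{h_J(x)\,\ell(a)^{p/2}}{h_J(a)\,\ell(x)^{p/2}}\Bigr)^{1-s}
\Bigl(\frac{h_K(x)\,\ell(b)^{p/2}}{h_K(b)\,\ell(x)^{p/2}}\Bigr)^{s}\ge c,
\]
with $c$ independent of $x$, $J$ and $K$. Hence the asserted inequality cannot fail
both at $a$ for some $J$ and at $b$ for some $K$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\in\ourclass$ and let $B$ be a selfadjoint extension of $A$.
\begin{enumerate}[(i)]
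\item If $A$ is entire, then {\rm(C)} holds and
$\sum_{t\in\Sp(B)}\kappa(t)^{-1/m(t)}<\infty$.
\item If {\rm(C)} holds and
$\sum_{t\in\Sp(B)}\bigl(\ell(t)^p/\kappa(t)\bigr)^{1/d}<\infty$ for some $p>3$, then
$A$ is entire. For $d=1$ one may take $p=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $T$ from Proposition~\ref{prop:criterion}(i). Complete the vectors $e_k$
with $t_k=t$ to an orthonormal basis of $\cN_t$. By Hadamard's inequality,
\[
1=\kappa(t)\det T_t\le\kappa(t)\,\|T\|^{d-m(t)}\prod_{t_k=t}\inner{e_k}{Te_k}.
\]
Thus $\kappa(t)^{-1/m(t)}\le C\sum_{t_k=t}\inner{e_k}{Te_k}$, and the series is at
most $C\tr T$.

(ii) Let $\Pi_t$ be the orthogonal projection onto $\cN_t$, let
$\lambda_t:=(\ell(t)^p/\kappa(t))^{1/d}$, and put
$T:=\sum_{t\in\Sp(B)}\lambda_t\Pi_t$. This operator is of trace class. Given $x$,
take $a$ from Lemma~\ref{lem:gaps}. Then
\[
\inner{\xi(x)}{\xi(a)}=\sum_J|\det v_J|^2h_J(x)h_J(a)
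\ge c\,\bigl(\ell(x)/\ell(a)\bigr)^{p/2}\kappa(a).
\]
Since $T\ge\lambda_a\Pi_a$ and $\bigwedge^d\Pi_a$ is the projection onto the span of
$\xi(a)$,
\[
q_T(x)\ge\lambda_a^d\,\frac{|\inner{\xi(x)}{\xi(a)}|^2}{\kappa(a)}\ge c^2\ell(x)^p .
\]
Proposition~\ref{prop:criterion}(ii) applies.
\end{proof}

\begin{remark}
Suppose that all eigenvalues of $B$ have multiplicity $d$, so that $A_{[t]}=B$ for
$t\in\Sp(B)$. Fix a real $y\notin\Sp(B)$. By Lemma~\ref{lem:spectral}, $\kappa(t)$
is a constant multiple of $|h_y(t)h_B^{(d)}(t)|$ on $\Sp(B)$. In this case only two
spectra enter Theorem~\ref{thm:main}, and its two series differ only by the
logarithm. For $d=1$, every selfadjoint extension $B'\ne B$ is of the form
$A_{[y]}$. So $A$ is entire if and only if (C) holds and
$\sum_k|h_{B'}(t_k)h_B'(t_k)|^{-1}<\infty$. This is the theorem of \cite{st1}
without its condition (C2).
\end{remark}

\section{Operators entire in the generalized sense}

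\begin{definition}
Let $n\ge0$ be an integer. $A\in\ourclass$ is \emph{$n$-entire} if there are
$\cH$-valued polynomials $\mu_1(z),\dots,\mu_d(z)$ of degree at most $n$ such that
$\cH=\ran(A-zI)\dotplus\Span\{\mu_1(z),\dots,\mu_d(z)\}$ for all $z\in\C$.
\end{definition}

For $d=1$ this notion was introduced in \cite{st3}, where $n=1$ is shown to
correspond to Krein's generalized gauges. By \eqref{eq:gauge}, $A$ is $n$-entire if
and only if $h\det F$ is zero-free for some matrix $F$ with columns in
$\hH_n:=\hH+z\hH+\dots+z^n\hH$.

\begin{theorem}\label{thm:n}
Theorem~\ref{thm:main} remains true if ``entire'' is replaced by ``$n$-entire'' and
$\kappa(t)$ by $(1+t^2)^{nd}\kappa(t)$.
\end{theorem}
\begin{proof}
Let $n\ge1$. Choose distinct real $s_1,\dots,s_n\notin\Sp(B)$, and put
$\chi(z):=\prod_l(s_l-z)$. Add to the data of $A$ each $s_l$ as an eigenvalue of
multiplicity $d$, with the standard basis of $\C^d$ as vectors. The new data define
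an operator $A^\circ$, with function space
$\hH^\circ=\hH+\sum_l(s_l-z)^{-1}\C^d$.

We claim that $\hH_n=\chi\hH^\circ$. For $0\le j\le n$, the function $z^j/\chi$ is a
linear combination of $1$ and the $(s_l-z)^{-1}$. By \eqref{eq:kernel},
$\widehat\varphi/(s_l-z)\in\hH^\circ$ for every $\varphi\in\cH$. This gives
$\hH_n\subset\chi\hH^\circ$. For the reverse inclusion, note that the constants lie
in $\hH_1$, because $v_k=(t_k-z)\widehat e_k$. Hence $\hH_n$ contains all vector
polynomials of degree less than $n$, as well as $\chi\hH$.

The function $h$ of $A^\circ$ can be taken to be $h\chi^d$. Thus $A$ is $n$-entire
if and only if $A^\circ$ is entire. Under (C), the function $\kappa$ of $A^\circ$ is
a constant multiple of
\[
h(x)^2\chi(x)^{2d}\det\Bigl(M'(x)+\sum_l(s_l-x)^{-2}I\Bigr).
\]
Since the $v_k$ span $\C^d$, we have $M'(x)\ge c(1+x^2)^{-1}I$. So the displayed
function is comparable to $(1+x^2)^{nd}\kappa(x)$. It remains to apply
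Theorem~\ref{thm:main} to $A^\circ$.
\end{proof}

\begin{corollary}\label{cor:finite-order}
$A\in\ourclass$ is $n$-entire for some $n$ if and only if {\rm(C)} holds and
$1/\kappa$ is polynomially bounded on $\Sp(B)$. More precisely, the condition
\[
\text{{\rm(C)} holds and }\inf_{t\in\Sp(B)}(1+t^2)^{nd}\kappa(t)>0
\]
is necessary for $A$ to be $n$-entire and sufficient for $A$ to be $(n+1)$-entire.
\end{corollary}
\begin{proof}
Necessity is clear from Theorem~\ref{thm:n}. Under the stated condition, the same
theorem shows that $A$ is $(n+2)$-entire, since
$\sum\ell(t_k)^4(1+t_k^2)^{-2}<\infty$. By Proposition~\ref{prop:criterion}(i),
applied to the corresponding operator $A^\circ$, there are $O(r)$ eigenvalues in
$[-r,r]$. Hence $\sum\ell(t_k)^4(1+t_k^2)^{-1}<\infty$, and $A$ is $(n+1)$-entire.
\end{proof}

\begin{remark}
These results do not reduce to the case $d=1$, even for orthogonal sums. Let $A_+$
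and $A_-$ have the scalar data $(k,1)_{k\ge1}$ and $(k,1)_{k\le0}$. Neither
satisfies (C), so neither is $n$-entire for any $n$. For $A_+\oplus A_-$, however,
$h(z)=\sin(\pi z)/\pi$, and $\kappa(k)$ is comparable to $(1+|k|)^{-1}$. So this sum
is $1$-entire by Theorem~\ref{thm:n}.
\end{remark}

\section{On the sharpness of the conditions}\label{sec:sharp}

The exponent $1/d$ in Theorem~\ref{thm:main}(ii) cannot be increased. Take the
orthogonal sum of $d$ copies of the operator with scalar data $t_k=k\in\mathbb Z$
and $|v_k|^2=(1+|k|)/\ell(k)^2$. Then $m(k)=d$ and $\kappa(k)=|v_k|^{2d}$. This
operator is not entire, by Theorem~\ref{thm:main}(i), although
$\sum(\ell(k)^p/\kappa(k))^\alpha<\infty$ for all $p$ and all $\alpha>1/d$.

The next result shows that the gap between the necessary and the sufficient
conditions is a real feature of higher deficiency indices. Its mechanism is the
classical one of a Borel series $\sum\rho_k/|w-w_k|^2$ that diverges for every $w$
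although $\sum\rho_k<\infty$.

\begin{theorem}\label{thm:example}
There are operators $A,\widetilde A\in\mathrm{Sym}^{(2,2)}_{\mathrm R}(\cH)$ with a
common selfadjoint extension $B$, which satisfies {\rm(C)} and has simple nonzero
eigenvalues, such that:
\begin{enumerate}[(i)]
\item $\widetilde A$ is entire and $A$ is not;
\item there are selfadjoint extensions $B_1,B_2$ of $A$ and
$\widetilde B_1,\widetilde B_2$ of $\widetilde A$ such that
$B_1\cap B_2=A$, $\widetilde B_1\cap\widetilde B_2=\widetilde A$, and
$\Sp(B_\nu)=\Sp(\widetilde B_\nu)$ with multiplicities for $\nu=1,2$;
\item $\kappa$ and $\widetilde\kappa$ are comparable on $\Sp(B)$, and
$\sum_{t\in\Sp(B)}\widetilde\kappa(t)^{-\alpha}=\infty$ for every $\alpha<1$;
\item $\mathfrak s_p(A)<\infty$ for $0\le p<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $0$ be a double eigenvalue, with the standard basis $u_1,u_2$ as vectors. Let
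the other eigenvalues be $t_k=k^4$, $k\ge1$. Then
\[
h(z)=z^2g(z),\qquad
g(z)=\frac{\sin(\pi z^{1/4})\sinh(\pi z^{1/4})}{\pi^2z^{1/2}},\qquad
|h'(t_k)|=\frac{k^3\sinh\pi k}{4\pi}.
\]
Put
\[
\rho_k:=\frac1{k\log^2(k+1)},\qquad
\varepsilon_k:=\frac{t_k}{|h'(t_k)|\sqrt{\rho_k}}=O(e^{-k}),\qquad
r_j:=2^{j^2},\qquad S:=\{4^{r_j}:j\ge1\}.
\]
For $k=4^{r_j}$, let $v_k$ be $u_1$ or $u_2$ according to the parity of $j$. This
makes the domain dense. For $k\notin S$, let $v_k:=\varepsilon_k\omega_k$ with unit
vectors $\omega_k$. We choose these so that, for each $r\ge1$, the lines
$\C\omega_k$ with $k\in K_r:=\{k:4^r<k<4^{r+1}\}$ form a $C2^{-r}$-net of the
projective line. For a uniformly distributed unit vector $\omega$ and any unit
vector $w$, the variable $|w^*\omega|^2$ is uniform on $[0,1]$. Comparing the sum
with the integral gives
\begin{equation}\label{eq:borel}
\sum_{k\in K_r}\frac1{|w^*\omega_k|^2+4^{-r}}\ge c\,r\,4^r\qquad(|w|=1).
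\end{equation}
These data define $A$. The data of $\widetilde A$ are $(t_k,\widetilde v_k)$, where
$\widetilde v_k$ is obtained by replacing both components of $v_k$ by their moduli.

(i) Since $|g|\to\infty$ uniformly on the circles $|z|=(k+\frac12)^4$,
\[
\frac1{zg(z)}=\frac1z+\sum_{k\ge1}\frac1{t_kg'(t_k)(z-t_k)},\qquad
\frac1{|t_kg'(t_k)|}=\varepsilon_k\sqrt{\rho_k}.
\]
For $w_0:=u_1+iu_2$ we have $|\det[w_0,\widetilde v_k]|=|v_k|\ge c\,\varepsilon_k$.
As $\sum\rho_k<\infty$, the function space of $\widetilde A$ contains
\[
f_1:=\frac{w_0}z\qquad\text{and}\qquad
f_2:=\frac{u_2}z+\sum_{k\ge1}
\frac{\widetilde v_k}{\det[w_0,\widetilde v_k]\,t_kg'(t_k)(z-t_k)}.
\]
Since $\det[f_1,f_2]=1/h$, the operator $\widetilde A$ is entire.

Suppose that $A$ is entire, and let $F=\sum_lv_la_l^*/(t_l-z)$, with
$\sum|a_l|^2<\infty$, satisfy \eqref{eq:exp}. Let $C_j$ be the sum of $v_la_l^*$ over
all indices except those $l\in S$ with $l>4^{r_j}$. Then $\|C_j\|\le C\sqrt j$. Fix
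$r$ with $2r_j\le r\le r_{j+1}/2$. For $k\in K_r$, let $F_k$ be the value at $t_k$ of
$F$ with its $k$-th term omitted. We claim that
\begin{equation}\label{eq:flat}
\|t_kF_k+C_j\|\le C2^{-r},\qquad
\|zF(z)+C_j\|\le C2^{-r}\quad\text{for }z=\pm i4^{4r}.
\end{equation}
Indeed, in $zF(z)+C_j$ the indices included in $C_j$ contribute
$v_la_l^*t_l/(t_l-z)$, and the others contribute $v_la_l^*z/(t_l-z)$. At all the
points considered, $4^{4r}\le|z|\le4^{4r+4}$. The terms with $l\notin S$ add up to
$O(1/|z|)$, by the exponential decay of $\varepsilon_l$. The terms with $l\in S$ add
up to $O(4^{-2r})$, by the choice of $r$.

By \eqref{eq:exp}, at one of the two points $z=\pm i4^{4r}$ we have
$|\det(zF(z))|\le1/|g(z)|\le4^{-4r}$. So \eqref{eq:flat} shows that the smallest
singular value of $C_j$ is $O(2^{-r})$. For $2\times2$ matrices, the adjugate is
linear and preserves singular values. Hence there is a unit vector $w$ such that
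\[
t_k\,|\adj(F_k)\,\omega_k|\le C\sqrt j\,\bigl(|w^*\omega_k|+2^{-r}\bigr),
\qquad k\in K_r .
\]
Taking residues at $t_k$ in \eqref{eq:exp}, we find
$|a_k^*\adj(F_k)v_k|=1/|h'(t_k)|$. Therefore
\[
|a_k|^2\ge\frac{c\,\rho_k}{j\,(|w^*\omega_k|^2+4^{-r})},
\qquad\text{and, by \eqref{eq:borel},}\qquad
\sum_{k\in K_r}|a_k|^2\ge\frac c{jr}.
\]
The sum of $1/r$ over $2r_j\le r\le r_{j+1}/2$ is at least $(2j-1)\log2$. Each $j$
thus contributes at least a fixed positive amount to $\sum|a_k|^2$, a
contradiction.

(ii) Let $A^{(\nu)}\supset A$ be the restriction of $B$ given by the single
condition $\sum_k(u_\nu^*v_k)\varphi_k=0$, and define $\widetilde A^{(\nu)}$
likewise. These operators have deficiency indices $(1,1)$. A diagonal unitary
operator carries $A^{(\nu)}$ to $\widetilde A^{(\nu)}$ and commutes with $B$. Let
$B_\nu\ne B$ be a selfadjoint extension of $A^{(\nu)}$, and let $\widetilde B_\nu$
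be its image under that unitary. We have
\[
\dom(B_\nu)\subset\dom(B)\dotplus\Span\{\Gamma(i)u_\nu\},\qquad
\dom(B_\nu)\cap\dom(B)=\dom(A^{(\nu)}).
\]
Hence $B_1\cap B_2=A^{(1)}\cap A^{(2)}=A$, and similarly for $\widetilde A$.

(iii) By \eqref{eq:kappa}, for $k\ge1$,
\[
\kappa(t_k)=h'(t_k)^2\sum_{l\ne k}\frac{|\det[v_k,v_l]|^2}{(t_l-t_k)^2}.
\]
The terms with $t_l=0$ or $l\in S$ are the same for $A$ and $\widetilde A$, and
those with $t_l=0$ add up to $|v_k|^2/t_k^2$. For both operators, the remaining
terms add up to $O(|v_k|^2/t_k^2)$. This proves comparability. It also gives
$\widetilde\kappa(t_k)\le Cj/\rho_k$ for $k\in K_r$ with $2r_j\le r\le r_{j+1}/2$,
which implies the divergence.

(iv) Let $T$ be diagonal, with entries $\lambda_k:=\rho_k\ell(t_k)^p$ for $k\ge1$
and $1$ on $\Ker B$. It is of trace class for $p<1$, and
\[
q_T(x)=\sum_J|\det v_J|^2h_J(x)^2\prod_{k\in J}\lambda_k .
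\]
In particular $q_T(0)>0$ and
$q_T(t_k)\ge\lambda_k|v_k|^2h'(t_k)^2/t_k^2\ge c\,\ell(t_k)^p$.
Lemma~\ref{lem:gaps} extends this bound to all real $x$, and \eqref{eq:duality}
finishes the proof.
\end{proof}

\begin{remark}
Two questions are left open. The first is the critical exponent $p$ in
Theorem~\ref{thm:dual}, which for $d=2$ lies between $1$ and $3$. The second is
whether Theorem~\ref{thm:main}(ii) holds with $p=0$ when $d\ge2$. A positive answer
would give an exact two-spectra criterion whenever all eigenvalues of $B$ have
multiplicity $d$.
\end{remark}

\end{document}
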